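\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\toto}{\rightrightarrows}
\newcommand{\lcom}{_{\scriptscriptstyle\bullet}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem*{themfr}{Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\theoremstyle{remark}
\newtheorem{numrmk}{Remark}

\begin{document}

\title{$S^1$-Central Extensions of $s$-Connected Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Behrend and Xu that turns an
$S^1$-bundle over an $s$-connected Lie groupoid into a central extension
with prescribed pseudo-curvature. The fundamental group of a product takes
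the place of Lie algebroids and their integration.
\end{abstract}

\begin{center}
\textbf{Extensions centrales par $S^1$ des groupo\"{\i}des de Lie $s$-connexes}
\end{center}
\begin{quote}\small
\textbf{R\'esum\'e.} Nous d\'emontrons, sans alg\'ebro\"{\i}des de Lie, le
th\'eor\`eme de Behrend et Xu sur les extensions centrales \`a
pseudo-courbure prescrite.
\end{quote}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Fixons un groupo\"{\i}de de Lie $s$-connexe $\Gamma\toto M$, un 3-cocycle
$\eta+\omega\in\Omega^1(\Gamma_2)\oplus\Omega^2(\Gamma)$ et un
$S^1$-fibr\'e $\pi:R\to\Gamma$ muni d'une connexion $\theta$ telle que
$d\theta=-\pi^*\omega$. Notons $\epsilon_2(m)=(1_m,1_m)$.

\begin{themfr}
Tout rel\`evement $e:M\to R$ de la section unit\'e v\'erifiant
$e^*\theta=\epsilon_2^*\eta$ est l'unit\'e d'une unique structure
d'extension centrale sur $R$ pour laquelle $\theta$ a pour pseudo-courbure
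$\eta+\omega$.
\end{themfr}

Le produit cherch\'e est une section horizontale d'un fibr\'e plat sur
$R\times_MR$. Chaque fibre de $R\times_MR\to M$ est un produit de deux
vari\'et\'es connexes, et les r\`egles $xe=x$ et $ey=y$ fournissent des
sections horizontales sur ses deux axes. L'holonomie y est donc triviale.

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction}

We give an elementary proof of the theorem that concludes the Note
\cite{BX} of Behrend and Xu.

Let $\Gamma\toto M$ be an $s$-connected Lie groupoid, and let $\eta+\omega$
be a De~Rham 3-cocycle, made of a 1-form $\eta$ on composable pairs and a
2-form $\omega$ on arrows. Suppose that $(R,\theta)$ prequantizes $\omega$
on the manifold $\Gamma$. The theorem says that if a certain flat connection
over the units has no holonomy, then $R$ is a central extension of $\Gamma$
on which $\theta$ has pseudo-curvature $\eta+\omega$.

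This was announced in \cite{BX} and proved in the last part of \cite{BX2}.
There the cocycle is converted into a central extension of the Lie algebroid
of $\Gamma$, and the groupoid is obtained by adapting the method of
characteristics of Coste, Dazord and Weinstein \cite{CDW}. The case of a
symplectic groupoid, with $\eta=0$, is due to Weinstein and Xu \cite{WX},
who also use Lie algebroids. Crainic \cite{Cr} treats closed multiplicative
2-forms by integrating Lie algebroids through path spaces.

A multiplication on $R$ with the required pseudo-curvature is a horizontal
section of a flat $S^1$-bundle over the composable pairs. This point of view
comes from \cite{WX}; see also \cite{Ha}. Murray and Stevenson \cite{MS}
use it, with both forms $\eta$ and $\omega$, to construct central
extensions of simply connected Lie groups, where there can be no holonomy.
In general, the difficulty is to show that the holonomy vanishes.

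Our observation is that the unit laws already force this. Project a
composable pair to its middle object $m$. The fibre is the product
$t^{-1}(m)\times s^{-1}(m)$ of two connected manifolds, so its fundamental
group is generated by the two axes. On the axes we know the multiplication
in advance, because one of the factors is a unit. Thus there is no holonomy
along the fibres. An argument in a single chart shows that the fibrewise
sections fit together. The groupoid axioms then follow because an
$S^1$-valued function with zero differential is locally constant.

No Lie algebroid, invariant vector field or flow is needed. The whole proof
consists of Proposition~\ref{extend} and the argument following
Theorem~\ref{main}, and relies only on the description of flat bundles by
their holonomy. It also yields the uniqueness of the multiplication. The
groupoid need not be Hausdorff or proper, and its source map need not be
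locally trivial or have simply connected fibres.

The topological ideas involved are classical. Testing a bundle on the axes of
a product is familiar from the seesaw principle \cite{Mu}.
Proposition~\ref{extend} is a version of the exact sequence of fundamental
groups for a map with connected fibres; see \cite{CGM} for related results.

\section{De~Rham cocycles}

Let $\Gamma\toto M$ be a Lie groupoid with source $s$ and target $t$. The
product $gh$ is defined when $t(g)=s(h)$, and $\Gamma_p$ denotes the
manifold of composable $p$-tuples. Put $\epsilon(m)=1_m\in\Gamma$ and
$\epsilon_2(m)=(1_m,1_m)\in\Gamma_2$. The groupoid is {\em $s$-connected} if
the fibres of $s$ are connected. By inversion, the fibres of $t$ are then
connected too.

As in \cite{BX}, the total differential on $\Omega^k(\Gamma_p)$ is
$\delta=(-1)^pd+\del$, where $\del$ is the alternating sum of the pullbacks
by the face maps. It is convenient to write pullbacks as substitutions: if
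$g,h:Y\to\Gamma$ are smooth maps with $t\circ g=s\circ h$, then $\omega(g)$
and $\eta(g,h)$ denote the forms $g^*\omega$ and $(g,h)^*\eta$ on $Y$.

For $\eta\in\Omega^1(\Gamma_2)$ and $\omega\in\Omega^2(\Gamma)$, the cocycle
condition $\delta(\eta+\omega)=0$ consists of $d\omega=0$ and the two
identities
\begin{gather}
d\eta(g,h)+\omega(g)+\omega(h)-\omega(gh)=0,\label{c1}\\
\eta(h,k)-\eta(gh,k)+\eta(g,hk)-\eta(g,h)=0.\label{c2}
\end{gather}
Fix $m\in M$. In (\ref{c2}), take first $h$ and $k$, and then $g$ and $h$,
to be the constant map $1_m$. Since a 1-form pulls back to zero under a
constant map, we get
\begin{equation}\label{axes}
\eta(g,1_m)=0\ \text{ on } t^{-1}(m),\qquad
\eta(1_m,k)=0\ \text{ on } s^{-1}(m).
\end{equation}

\section{Flat $S^1$-bundles}

We write $S^1\cong\rr/\zz$ multiplicatively. For a smooth map $c:Y\to S^1$,
let $\dlog c$ be the pullback of the invariant 1-form of integral~1. A
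connection on a principal $S^1$-bundle $L\to X$ is a form
$\Theta\in\Omega^1(L)$ such that
$$(c\cdot F)^*\Theta=F^*\Theta+\dlog c$$
for all smooth maps $F:Y\to L$ and $c:Y\to S^1$. Two maps to $L$ with the
same projection to $X$ differ by such a function $c$. This gives the following
rigidity principle, valid for any connection.

\begin{itemize}
\item[(R)] {\em Let $Y$ be connected, and let $F,F':Y\to L$ be smooth maps
with the same projection to $X$ and with $F^*\Theta=F'^*\Theta$. If they agree
at one point, they are equal.}
\end{itemize}

The connection is {\em flat} if $d\Theta=0$. A smooth section $\sigma$ is
{\em horizontal} if $\sigma^*\Theta=0$. Recall that a flat bundle over a
connected manifold $X$ has a holonomy homomorphism $\pi_1(X)\to S^1$,
compatible with pullback. It is trivial if and only if there is a horizontal
section, and then exactly one horizontal section passes through each point of
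$L$. (This is covering space theory, and requires no separation axiom.) So a
flat bundle over any manifold is {\em holonomy free} exactly when it has a
horizontal section.

In particular, flat bundles over balls are holonomy free. Since
$\pi_1(A\times B)=\pi_1(A)\times\pi_1(B)$, we also have the following.

\begin{itemize}
\item[(P)] {\em Let $A$ and $B$ be connected manifolds, with $a\in A$ and
$b\in B$. A flat bundle over $A\times B$ is holonomy free if it is so over
$A\times\{b\}$ and over $\{a\}\times B$.}
\end{itemize}

\begin{prop}\label{extend}
Let $p:X\to M$ be a submersion with connected fibres, and $i:M\to X$ a smooth
section of $p$. Let $L$ be a flat $S^1$-bundle over $X$ that is holonomy free
over every fibre. Then for each horizontal section $\sigma_0$ of $i^*L$ there
is a unique horizontal section $\sigma$ of $L$ with $\sigma\circ i=\sigma_0$.
\end{prop}

\begin{proof}
On the fibre $X_m=p^{-1}(m)$, the section $\sigma$ must be the horizontal
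section of $L|_{X_m}$ through $\sigma_0(m)$. Define it in this way. Call a
point {\em good} if $\sigma$ is smooth and horizontal on a neighbourhood of
that point in $X$.

Fix $m$. Cover $X_m$ by charts $U\cong V\times W$ in which $p$ is the first
projection, where $V$ is a ball around $m$ and $W$ is a ball. Choose a
horizontal section $\tau$ over such a $U$. Both $\sigma$ and $\tau$ are
horizontal on each slice $\{v\}\times W$, so $\sigma=(c\circ p)\cdot\tau$ on
$U$ for some function $c:V\to S^1$. A point of $U\cap X_m$ is good if and only
if $c$ is constant near $m$. This condition does not depend on the point.
Hence the good points of $X_m$ form an open and closed subset of $X_m$.

If $U$ contains $i(m)$, then $\sigma_0=c\cdot(\tau\circ i)$ near $m$. As
$\sigma_0$ and $\tau\circ i$ are horizontal, $c$ is constant near $m$. So
$i(m)$ is good, and therefore every point of the connected fibre $X_m$ is good.
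\end{proof}

\section{$S^1$-central extensions}

\begin{defn}[\cite{BX}]
A principal $S^1$-bundle $\pi:R\to\Gamma$ is an {\em $S^1$-central extension}
of $\Gamma\toto M$ if it is equipped with a Lie groupoid structure $R\toto M$
for which $\pi$ is a morphism over the identity of $M$, and
$$(a\cdot x)(b\cdot y)=ab\cdot(xy)$$
for all $a,b\in S^1$ and all composable $x,y\in R$. A connection $\theta$ on
$R\to\Gamma$ has {\em pseudo-curvature} $\eta+\omega$ if
$\delta\theta=\pi^*(\eta+\omega)$.
\end{defn}

For maps $x,y$ with values in $R$, we write $\theta(x)$ for $x^*\theta$, and we
omit $\pi$ in $s(x)$, $t(x)$, $\omega(x)$ and $\eta(x,y)$. Since
$\delta\theta=-d\theta+\del\theta$, the pseudo-curvature of $\theta$ is
$\eta+\omega$ if and only if $d\theta=-\pi^*\omega$ and
\begin{equation}\label{mult}
\theta(xy)=\theta(x)+\theta(y)-\eta(x,y)\qquad\text{on } R\times_MR.
\end{equation}

Suppose now that we are given only a cocycle $\eta+\omega$ and a bundle with
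connection $(R,\theta)$ satisfying $d\theta=-\pi^*\omega$. Taking
$g=h=\epsilon$ in (\ref{c1}) shows that the connection
$\epsilon^*\theta-\pi^*\epsilon_2^*\eta$ on $\epsilon^*R$ is flat. Its
horizontal sections are the lifts $e:M\to R$, $m\mapsto e_m$, of $\epsilon$
such that
\begin{equation}\label{unit}
\theta(e)=\eta(e,e).
\end{equation}
The unit section of an extension satisfying (\ref{mult}) is such a lift, as we
see by putting $x=y=e$. So it is necessary that $\epsilon^*R$ be holonomy
free. The theorem asserts that this is also sufficient.

\begin{them}[Behrend--Xu]\label{main}
Suppose that the Lie groupoid $\Gamma\toto M$ is $s$-connected, and that
$\eta+\omega\in\Omega^1(\Gamma_2)\oplus\Omega^2(\Gamma)$ is a cocycle. Let
$\pi:R\to\Gamma$ be an $S^1$-bundle with a connection $\theta$ such that
$d\theta=-\pi^*\omega$, and such that the flat connection
$\epsilon^*\theta-\pi^*\epsilon_2^*\eta$ on $\epsilon^*R$ is holonomy free.

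Then each horizontal section $e$ of $\epsilon^*R$ is the unit section of a
unique structure of $S^1$-central extension on $R$ for which $\theta$ has
pseudo-curvature $\eta+\omega$. The extensions given by two choices of $e$ are
canonically isomorphic, by an isomorphism preserving $\theta$.
\end{them}

\begin{proof}
{\em The product.} Consider the $S^1$-bundle
$$L=\{(x,y,z)\in (R\times_MR)\times R\mid \pi(z)=\pi(x)\pi(y)\}
\longrightarrow R\times_MR,$$
where $S^1$ acts on $z$, with the connection
$$\Theta=\theta(z)-\theta(x)-\theta(y)+\eta(x,y).$$
It is flat, because $d\Theta=-\omega(z)+\omega(x)+\omega(y)+d\eta(x,y)=0$ by
(\ref{c1}). A horizontal section $(x,y)\mapsto(x,y,xy)$ of $L$ is the same
thing as a smooth product on $R$ that covers the product of $\Gamma$ and
satisfies (\ref{mult}).

The submersion $p:R\times_MR\to M$, $p(x,y)=t(x)=s(y)$, has the section
$i=(e,e)$. By (\ref{unit}), $\sigma_0=(e,e,e)$ is a horizontal section of
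$i^*L$. The fibre of $p$ over $m$ is $A\times B$, where
$$A=\{x\in R\mid t(x)=m\},\qquad B=\{y\in R\mid s(y)=m\}.$$
Both factors are connected, being circle bundles over connected manifolds. Over
the axes $A\times\{e_m\}$ and $\{e_m\}\times B$, the bundle $L$ has the sections
\begin{equation}\label{sections}
(x,e_m)\longmapsto(x,e_m,x),\qquad (e_m,y)\longmapsto(e_m,y,y).
\end{equation}
As $m$ is fixed, they pull $\Theta$ back to $\eta(x,e_m)$ and $\eta(e_m,y)$,
which vanish by (\ref{axes}). By (P), the bundle $L$ is holonomy free over
$A\times B$. Proposition~\ref{extend} now gives a unique smooth product on $R$
that covers the product of $\Gamma$ and satisfies (\ref{mult}) and
$e_me_m=e_m$ for all $m$. This proves the uniqueness assertion, and it remains
to check the axioms.

\smallskip
{\em Units.} The horizontal sections (\ref{sections}) agree with
$(x,y)\mapsto(x,y,xy)$ at $(e_m,e_m)$. By (R) they agree with it along the
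axes, so $xe_m=x$ and $e_my=y$.

\smallskip
{\em Centrality.} Fix a composable pair $(x,y)$. The maps
$S^1\times S^1\to R$ sending $(a,b)$ to $(a\cdot x)(b\cdot y)$ and to
$ab\cdot(xy)$ have the same projection to $\Gamma$ and agree at $(1,1)$. Both
pull $\theta$ back to $\dlog a+\dlog b$. For the first map this follows from
(\ref{mult}), where the $\eta$-term vanishes because $\pi(a\cdot x)$ and
$\pi(b\cdot y)$ are constant. By (R) the two maps are equal.

\smallskip
{\em Associativity.} Fix a composable pair $(y,z)$, put $m=s(y)$, and let $x$
run through $A$. The maps $x\mapsto(xy)z$ and $x\mapsto x(yz)$ have the same
projection to $\Gamma$ and agree at $x=e_m$. By (\ref{mult}) and (\ref{c2}),
$$\theta\big((xy)z\big)-\theta\big(x(yz)\big)
=\eta(y,z)-\eta(xy,z)+\eta(x,yz)-\eta(x,y)=0.$$
By (R) the two maps are equal.

\smallskip
{\em Inverses.} Given $x$, choose $y$ over $\pi(x)^{-1}$. Then
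$xy=c\cdot e_{s(x)}$ for some $c\in S^1$, so $c^{-1}\cdot y$ is a right
inverse of $x$. A category in which every arrow has a right inverse is a
groupoid. Locally $y$, and hence $c$, can be chosen to depend smoothly on $x$,
so inversion is smooth.

\smallskip
Thus $R$ is a central extension, and by (\ref{mult}) the pseudo-curvature of
$\theta$ is $\eta+\omega$. Any other horizontal section of $\epsilon^*R$ is
$e'=c\cdot e$, with $c:M\to S^1$ locally constant. The bundle automorphism
$x\mapsto c(s(x))\cdot x$ preserves $\theta$ and takes $e$ to $e'$. By
uniqueness, it takes the product defined by $e$ to the product defined by $e'$.
\end{proof}

\begin{numrmk}
In \cite{BX} the hypotheses are written with the opposite signs: the curvature
is $\omega$, and the flat connection is
$\epsilon^*\theta+\pi^*\epsilon_2^*\eta$, which corresponds to
$d\theta=\pi^*\omega$. These are exactly the hypotheses of Theorem~\ref{main}
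for the cocycle $-(\eta+\omega)$. So in that form, too, $R$ is a central
extension, and $d\theta-\del\theta=\pi^*(\eta+\omega)$. The signs used here are
the ones forced by the convention $\delta\theta=\pi^*(\eta+\omega)$. The
integrality of $[\omega]$, assumed in \cite{BX}, serves only to provide
$(R,\theta)$.
\end{numrmk}

\begin{numrmk}
One cannot drop $s$-connectedness. Let $\Gamma=\zz/2\times S^1\toto S^1$ be the
groupoid of the trivial action of $\zz/2$, and take $\eta=\omega=0$. Let $R$ be
flat, with holonomy $1$ on the circle of units and $\lambda$ on the other
circle. A product satisfying (\ref{mult}) can exist only if $\lambda^2=1$.
\end{numrmk}

Behrend and Xu point out that their theorem gives an integrality criterion.
For completeness we derive it directly. Integration over simplices maps the
De~Rham double complex to the double complex of smooth singular cochains of
$\Gamma\lcom$. A 3-cocycle is {\em integer} if its class in
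$H^3(\Gamma\lcom,\rr)$ comes from $H^3(\Gamma\lcom,\zz)$, or equivalently, if it
vanishes in $H^3(\Gamma\lcom,\rr/\zz)$.

\begin{cor}
Let $\eta+\omega$ be a 3-cocycle on an $s$-connected Lie groupoid
$\Gamma\toto M$. Suppose that the manifold $\Gamma$ carries an $S^1$-bundle
with connection $(R,\theta)$ such that $d\theta=-\pi^*\omega$. Then
$\eta+\omega$ is the pseudo-curvature of a connection on some $S^1$-central
extension, and it is an integer cocycle.
\end{cor}

\begin{proof}
We first remove the holonomy along the units, as in the symplectic case
\cite{WX}. Let $K$ be $\epsilon^*R$ with the flat connection
$\epsilon^*\theta-\pi^*\epsilon_2^*\eta$. Replacing $R$ by $R\otimes s^*K^{-1}$
preserves the curvature and replaces $K$ by $K\otimes K^{-1}$, which is
holonomy free. So Theorem~\ref{main} applies.

Choose a set-theoretic section $\ell$ of the resulting extension
$R\to\Gamma$. Every smooth simplex in $\Gamma$ has a smooth lift to $R$ with
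vertices in $\ell(\Gamma)$. For a path $\gamma$ with such a lift
$\tilde\gamma$, put $\alpha(\gamma)=\int_{\tilde\gamma}\theta\in\rr/\zz$. This
is well defined, as two such lifts differ by a loop in $S^1$. Define
$\beta:\Gamma_2\to S^1\cong\rr/\zz$ by
$\ell(g)\ell(h)=\beta(g,h)\cdot\ell(gh)$.

We compute with $\rr/\zz$-valued cochains, written additively. Stokes' theorem
on a lifted 2-simplex gives $-d\alpha=\omega$. Integrating (\ref{mult}) along a
pair of lifted paths gives $\del\alpha-d\beta=\eta$. Associativity gives
$\del\beta=0$. Hence $\eta+\omega=\delta(\alpha-\beta)$ modulo $\zz$.
\end{proof}

\end{document}
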